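\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\quad\large Theorem}
\newtheorem{lemma}{\quad\large Lemma}

\begin{document}
\title{Three Families of Sampling Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\par {\bf Abstract.} We find all composition structures whose sampling formula is a product over the parts, each factor being an arbitrary function of the part and of the numbers of balls on its two sides. The paintbox must come from a delayed geometric subordinator, run from one of the ends of the unit interval. If a weight depending on the number of parts is also allowed, and the paintbox has infinitely many intervals, exactly two more families appear.

\vskip0.5cm

\par {\bf 1 Introduction.} Let $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ be a composition of weight $n$ and length $\ell$, pictured as $n$ balls in a row of $\ell$ nonempty boxes. We write $\lambda\vdash n$ and put $\Lambda_j=\lambda_j+\cdots+\lambda_\ell$, $\Lambda_{\ell+1}=0$. A {\it composition structure} $Q$ is a sequence of distributions $Q_n$ on compositions of $n$ such that deletion of a uniformly chosen ball turns $Q_{n+1}$ into $Q_n$. By \cite{G97}, $Q$ has a {\it paintbox} $U$, a random open subset of $(0,1)$ which is unique in law. To obtain $Q_n$, throw $n$ independent uniform points, group those which share an interval of $U$, leave the others single, and list the group sizes from left to right. Listing them from right to left gives the {\it mirror image} of $Q$.

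\par Gnedin \cite{TSF} considered three composition structures,
$$
e(\lambda)=\frac{n!\,\theta^\ell}{[\theta]_n}\prod_{j=1}^\ell\frac1{\Lambda_j}\,,\qquad
p(\lambda)=\frac{n!\,\alpha^\ell}{[\alpha]_n}\prod_{j=1}^\ell\frac{[1-\alpha]_{\lambda_j-1}}{\lambda_j!}\,,
$$
$$
g(\lambda)=\frac{n!}{[\theta]_n}\prod_{j=1}^\ell\frac1{\lambda_j\,h_\theta(\Lambda_j)}\,,
$$
where $\theta>0$, $0<\alpha<1$, $[\,\cdot\,]_n$ is the rising factorial and $h_\theta(n)=\sum_{k<n}(\theta+k)^{-1}$, with $k$ starting at $0$. The first is due to Donnelly and Joyce \cite{DJ}, and the second to Pitman \cite{P}. The third was new, and the main theorem of \cite{TSF} derives it from the range of a geometric subordinator.

\par Gnedin and Pitman then proved three classification theorems. The structures of the form $\prod q(\Lambda_j:\lambda_j)$ are exactly those derived from geometric subordinators \cite{RCS}. If the first factor is allowed to differ from the others, the subordinator acquires a delay \cite{SSM}. For unordered partitions, a product over the parts times a weight depending on $(n,\ell)$ gives the Gibbs partitions \cite{Gibbs}. A related characterisation of splitting rules is in \cite{MPW}, and \cite{Survey} is a survey. In these results a factor may look to one side of its part at most, and the side is prescribed.

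\par In this note we drop that restriction. We consider the formulas
\begin{equation}\label{M}
Q(\lambda)=\prod_{j=1}^\ell f(n-\Lambda_j,\,\lambda_j,\,\Lambda_{j+1})
\end{equation}
and, more generally,
\begin{equation}\label{G}
Q(\lambda)=V(n,\ell)\prod_{j=1}^\ell f(n-\Lambda_j,\,\lambda_j,\,\Lambda_{j+1}),
\end{equation}
with arbitrary nonnegative $f$ and $V$. Formula (\ref{M}) says just that for each $n$ the partial sums of the parts form a Markov chain. No relation between the chains for different $n$ is assumed.

\par Theorem 1 classifies (\ref{M}) without further hypotheses: consistency forces the one-sided form assumed in \cite{SSM}, from the left or from the right. Theorem 2 classifies (\ref{G}) for paintboxes with infinitely many intervals. There are three families, with $g$, $e$ and $p$ as their respective prototypes.

\vskip0.5cm

\par {\bf 2 Left or right.} Let $\varphi(\lambda)=Q(\lambda)\lambda_1!\cdots\lambda_\ell!/n!$ be the probability that $n$ labelled points form a prescribed ordered partition with block sizes $\lambda$. It has the form (\ref{M}) or (\ref{G}) whenever $Q$ does, and in the proofs $f$ and $V$ refer to $\varphi$. We denote concatenation by juxtaposition, and extend it and all functions of compositions linearly to formal sums.

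\par Let $D_0\lambda$ be the sum of the $\ell$ compositions obtained by increasing a part by one. Let $D_1\lambda$ be the sum of the $\ell+1$ compositions obtained by inserting a part $1$, and put $D=D_0+D_1$. Consistency amounts to $\varphi(1)=1$ and the addition rule
\begin{equation}\label{add}
\varphi(\lambda)=\varphi(D\lambda).
\end{equation}
Note that $D(\kappa\mu)=(\partial\kappa)\mu+\kappa D\mu$, where $\partial\kappa=D\kappa-(\kappa,1)$.

\par We shall use the uniqueness theorem familiar from the proof of M\"untz's theorem \cite[Ch.~15]{Rudin}: {\it a bounded holomorphic function on a right half-plane which vanishes at all large integers vanishes identically.} Let $\cal H$ be the ring of functions bounded and holomorphic in some right half-plane, two functions being identified if they agree far to the right. Then $\cal H$ has no zero divisors, and its elements are determined by their values at large integers.

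\par The paintbox supplies two kinds of such functions. First, for $m\ge2$ we have $\varphi(\kappa,m,\mu)=E[Y^{m-1};B]$. Here $B$ is the event that a prescribed ordered partition of shape $(\kappa,1,\mu)$ appears, and $Y$ is the length of the interval containing the middle point, or $0$ if there is none. So $\varphi$, as a function of any one part $m\geq2$, is bounded and holomorphic in ${\rm Re}\,m>1$.

\par Secondly, for $s\ge1$ put
$$
L_s(\lambda)=\sum_{\kappa\vdash s}{s\choose\kappa}\varphi(\lambda\kappa),\qquad
R_s(\mu)=\sum_{\kappa\vdash s}{s\choose\kappa}\varphi(\kappa\mu),
$$
with multinomial coefficients. Then $R_s(\mu)$ is the probability that a prescribed ordered partition of shape $\mu$ appears and $s$ further points fall into blocks to the left of it. Hence $R_s(\mu)=E[G^s;B]$, where $B$ is the event that this partition appears and $G$ is the left end of the interval or single point carrying its first block. Thus $R_s(\mu)$, and likewise $L_s(\lambda)$, is bounded and holomorphic in ${\rm Re}\,s>0$.

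\par The first lemma treats two settings at once.
\begin{itemize}
\item[(a)] $Q$ has the form (\ref{M}) and charges some composition with at least three parts. A {\it class} is the set of compositions of a given weight.
\item[(b)] $Q$ has the form (\ref{G}) and is strictly positive. A {\it class} is the set of compositions of a given weight and length.
\end{itemize}
In setting (a) the complement of $U$ has two points in $(0,1)$ with positive probability. So any two integers strictly between $0$ and $n$ are both partial sums with positive $Q_n$-probability.

\begin{lemma}\label{side}
In either setting, after passing to the mirror image if necessary, there is a function $R\geq0$, not identically zero on any class, such that
$$\varphi(\kappa\mu)=C(\kappa,{\cal B})\,R(\mu)$$
for every nonempty $\kappa$, every class $\cal B$ and all $\mu\in\cal B$.
\end{lemma}

{\it Proof.} Let $\cal A$ and $\cal B$ be classes of weights $a$ and $b$. For $\lambda\in\cal A$ let $\pi^-_s(\lambda)$ be the product of the factors $f$ attached to the parts of $\lambda$ when $s$ balls follow it. For each $\kappa\vdash s$ the vector $(\varphi(\lambda\kappa))_{\lambda\in\cal A}$ is a multiple of $\pi^-_s$, and hence so is the restriction of $L_s$ to $\cal A$. Define $\pi^+_s$ on $\cal B$ in the same way, with $s$ balls preceding.

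\par Fix $\lambda,\bar\lambda\in\cal A$ and $\mu,\bar\mu\in\cal B$. For $n>a+b$ form
$$
\xi=L_{n+1-a}(\bar\lambda)\,\lambda-L_{n+1-a}(\lambda)\,\bar\lambda,\qquad
\eta=R_{n+1-b}(\bar\mu)\,\mu-R_{n+1-b}(\mu)\,\bar\mu .
$$
Then $\varphi(\xi\kappa)=0$ for all $\kappa\vdash n+1-a$, and $\varphi(\kappa\eta)=0$ for all $\kappa\vdash n+1-b$. For any $\nu\vdash n-a-b$, (\ref{add}) therefore gives
$$
\varphi(\xi\nu\eta)=\varphi\big((\partial\xi)\nu\eta\big)+\varphi\big(\xi D(\nu\eta)\big)=0.
$$
The left side equals $C\,\pi^-_{n-a}(\xi)\,\pi^+_{n-b}(\eta)$, where $C$ collects the factors attached to $\nu$ and, in setting (b), the weight $V$. In both settings $\nu$ can be chosen so that $C>0$. Hence $x(n)y(n)=0$ for all $n>a+b$, where
\begin{eqnarray*}
x(n)&=&L_{n-a}(\lambda)L_{n+1-a}(\bar\lambda)-L_{n-a}(\bar\lambda)L_{n+1-a}(\lambda),\\
y(n)&=&R_{n-b}(\mu)R_{n+1-b}(\bar\mu)-R_{n-b}(\bar\mu)R_{n+1-b}(\mu).
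\end{eqnarray*}
Both functions are in $\cal H$, so one of them is zero.

\par It follows that either $x=0$ for every choice of ${\cal A},\lambda,\bar\lambda$, or $y=0$ for every choice of ${\cal B},\mu,\bar\mu$. By symmetry assume the latter. Then $y(n)=0$ for all $n>b$, so the restrictions of $R_1,R_2,\ldots$ to $\cal B$, which are nonzero, are all proportional. For $\kappa\vdash s$ the vector $(\varphi(\kappa\mu))_{\mu\in\cal B}$ is a multiple of $\pi_s^+$, hence of $R_s$. Take $R=R_1$. $\Box$

\vskip0.5cm

\par {\bf 3 Markov formulas.} Let $\varepsilon\ge0$ and let $\omega$ be a measure on $(0,1]$ with $\int x\,\omega({\rm d}x)<\infty$, not both zero. Let $(\tau_i,x_i)$ be the atoms of a Poisson process with intensity ${\rm Lebesgue}\times\omega$, and let
$$S_t=1-e^{-\varepsilon t}\prod_{\tau_i\le t}(1-x_i)$$
be the geometric subordinator. For an independent $X\in[0,1]$ we call $X+(1-X)S_t$ a {\it delayed subordinator}. The complement of its closed range in $(0,1)$ is a paintbox. By \cite[Theorem 9]{SSM}, its sampling formula is
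\begin{equation}\label{del}
Q(\lambda)=q_*(n:\lambda_1)\prod_{j=2}^\ell q(\Lambda_j:\lambda_j),
\end{equation}
where $q(n:m)$, $1\le m\le n$, is the probability distribution proportional to
$${n\choose m}\int x^m(1-x)^{n-m}\omega({\rm d}x)+n\varepsilon\,1(m=1),$$
and
$$q_*(n:m)={n\choose m}E\,X^m(1-X)^{n-m}+E(1-X)^n\,q(n:m).$$
A structure of the form $\prod_{j\ge1}q(\Lambda_j:\lambda_j)$ is called {\it regenerative}. By \cite[Theorem 5.2]{RCS}, every regenerative structure arises in this way with $X=0$. The structure $g$ corresponds to $X=\varepsilon=0$ and $\omega({\rm d}x)=x^{-1}(1-x)^{\theta-1}{\rm d}x$.

\begin{theorem}
A composition structure has the form {\rm(\ref{M})} if and only if it, or its mirror image, is derived from a delayed subordinator.
\end{theorem}

\par The delay will be recovered by the next lemma, a variant of the limit argument in \cite[Theorem 9]{SSM}.

\begin{lemma}\label{delay}
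Let $Q^*$ be a regenerative structure. Let $\hat Q_n$ be the law of a composition of $n$ with a random first part $m_n$ and, given $m_n$, a remainder with law $Q^*_{n-m_n}$. If $Q$ is a composition structure and the variation distance between $Q_n$ and $\hat Q_n$ tends to $0$, then $Q$ is derived from a delayed subordinator.
\end{lemma}

{\it Proof.} Pass to a subsequence along which $m_n/n$ converges in law to some $X$. Keep $k$ balls chosen at random from a composition with law $\hat Q_n$. Some number $i$ of them come from the first box, and given $i$ the others form a composition with law $Q^*_{k-i}$. In the limit $i$ is mixed binomial with parameters $(k,X)$. The limit law is thus the one produced by the subordinator of $Q^*$ with the independent delay $X$. The same reduction takes $Q_n$ to $Q_k$ and does not increase variation distance, so the limit law is $Q_k$. $\Box$

\vskip0.3cm

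{\it Proof of Theorem} 1. Formula (\ref{del}) and its mirror image have the form (\ref{M}). Conversely, assume (\ref{M}). If there are never more than two parts, then $U=(0,X)\cup(X,1)$ for some $X$, which is the case $\omega=\delta_1$, $\varepsilon=0$.

\par Otherwise Lemma \ref{side} applies in setting (a). It gives $\varphi(\kappa\mu)=C(\kappa,b)R(\mu)$ for $\mu\vdash b$, and we normalise $R$ so that $Q^*(\mu)={b\choose\mu}R(\mu)$ is a probability distribution for each $b$. The addition rule reads
$$C(\kappa,b)R(\mu)=C(\partial\kappa,b)R(\mu)+C(\kappa,b+1)R(D\mu).$$
Choosing $\kappa$ with $C(\kappa,b+1)>0$, we see that $R(D\mu)$ is proportional to $R(\mu)$ for $\mu\vdash b$. By the normalisation they are equal, so $Q^*$ is a composition structure.

\par Next choose $\kappa$ with $C(\kappa,b)>0$. For $(m,\nu)\vdash b$ with $\nu$ nonempty,
$$C(\kappa,b)R(m,\nu)=\varphi(\kappa,m,\nu)=C((\kappa,m),b-m)R(\nu).$$
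Thus $Q^*$ is regenerative. Finally, taking $\kappa$ with one part shows that the hypothesis of Lemma \ref{delay} holds with $\hat Q_n=Q_n$. $\Box$

\vskip0.5cm

\par {\bf 4 Gibbs weights.} We first recall \cite[Lemma 2 and Theorem 12]{Gibbs}. Consider an exchangeable partition, other than the partition into singletons, which gives probability $W(n,\ell)\prod w(\lambda_j)$ to each set partition with block sizes $\lambda$. One may take $w(m)=[1-\alpha]_{m-1}$ with $\alpha<1$, or $w\equiv1$, which counts as $\alpha=-\infty$. For finite $\alpha$ the admissible weights are the nonnegative solutions of
\begin{equation}\label{W}
W(1,1)=1,\qquad W(n,\ell)=(n-\alpha\ell)W(n+1,\ell)+W(n+1,\ell+1).
\end{equation}
For $\alpha=0$ these are the mixtures of $\theta^\ell/[\theta]_n$ over $\theta\in[0,\infty]$. For $\alpha<0$ the partition almost surely has finitely many blocks or consists of singletons.

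\begin{theorem}
Suppose the paintbox of $Q$ has almost surely infinitely many intervals. Then $Q$ has the form {\rm(\ref{G})} if and only if $Q$, or its mirror image, belongs to one of the following families:
\begin{itemize}
\item[\rm(i)] the structures {\rm(\ref{del})} derived from delayed subordinators;
\item[\rm(ii)] the mixtures of the ordered Ewens formula $e$ over $\theta\in(0,\infty)$;
\item[\rm(iii)] the Gibbs partitions with blocks in uniformly random order,
$$Q(\lambda)=\frac{n!}{\ell!}\,W(n,\ell)\prod_{j=1}^\ell\frac{[1-\alpha]_{\lambda_j-1}}{\lambda_j!},$$
where $0\le\alpha<1$ and $W$ solves {\rm(\ref{W})}.
\end{itemize}
\end{theorem}

\par All three families visibly have the form (\ref{G}). The converse occupies this section and the next. The hypothesis on the paintbox makes $Q$ strictly positive, and makes the number of parts larger than $1$ tend to infinity in probability. We are thus in setting (b), and we fix the orientation given by Lemma \ref{side}. So for $\mu,\bar\mu$ in one class the ratio $\varphi(\kappa\mu)/\varphi(\kappa\bar\mu)$ does not depend on the nonempty composition $\kappa$.

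\begin{lemma}\label{normal}
There are positive $F$ and $k$ such that, with a modified $V$, every $(m,\mu)\vdash n$ of length $\ell\ge3$ satisfies
\begin{equation}\label{nf}
\varphi(m,\mu)=V(n,\ell)F(n,m)R(\mu),\qquad\mbox{where}\quad R(\lambda)=\prod_j k(\Lambda_j,\lambda_j).
\end{equation}
\end{lemma}

{\it Proof.} Put $k_n(b,b)=1$, and for $m<b<n$ put
$$k_n(b,m)=\frac{f(n-b,m,b-m)\,f(n-b+m,b-m,0)}{f(n-b,b,0)}.$$
By telescoping, (\ref{nf}) holds with $k_n$ in place of $k$ and $F(n,m)=f(0,m,n-m)f(m,n-m,0)$.

\par Comparing the two-part compositions of $b$, we see that $k_n(b,m)/k_n(b,1)$, for $m<b$, does not depend on $n>b$. Comparing $(1,1,b-1)$ with $(b-1,1,1)$, we then see that $k_n(b,1)/k_n(2,1)$ does not depend on $n\ge b+2$. So $k_n(b,m)=\tau_nk(b,m)$ for $m<b\le n-2$, where $\tau_n=k_n(2,1)$. For $m<b=n-1$ the same holds up to one more factor depending only on $n$. That factor occurs exactly when the first part is $1$, so it can be absorbed in $F(n,1)$. Absorb $\tau_n^{\ell-2}$ in $V$ and put $k(b,b)=1$. $\Box$

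\vskip0.3cm

\par Define $c(\mu)=R(D_1\mu)/R(\mu)$ and $d(\mu)=R(D_0\mu)/R(\mu)$. For $(m,\nu)\vdash b$ with $\nu$ nonempty,
\begin{equation}\label{cd}
\begin{split}
c(m,\nu)&=k(b+1,1)+\frac{k(b+1,m)}{k(b,m)}\,c(\nu),\\
d(m,\nu)&=\frac{k(b+1,m+1)}{k(b,m)}+\frac{k(b+1,m)}{k(b,m)}\,d(\nu).
\end{split}
\end{equation}
For $(m,\mu)\vdash n$ of length $\ell\ge3$, and $t=V(n+1,\ell+1)/V(n+1,\ell)$, the addition rule becomes
\begin{equation}\label{star}
\begin{split}
\frac{V(n,\ell)}{V(n+1,\ell)}F(n,m)={}&F(n+1,m+1)+t\,F(n+1,1)k(n,m)\\
&+F(n+1,m)\big(d(\mu)+t\,c(\mu)\big).
\end{split}
\end{equation}

\par We are free to {\it rescale} $k(b,m)$ to $\tau k(b,m)\xi_b/\xi_{b-m}$, with positive $\tau,\xi_b$ and $\xi_0=1$. For $\mu\vdash b$ of length $r$ this multiplies $R(\mu)$ by $\tau^r\xi_b$, which is compensated in $V$ and $F$. It multiplies $d(\mu)$ by $\xi_{b+1}/\xi_b$, and $c(\mu)$ by $\tau\xi_{b+1}/\xi_b$.

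\begin{lemma}\label{bulk}
Suppose there are constants $N\ge3$ and $t$ such that $V(n,\ell+1)=tV(n,\ell)$ whenever $\ell\ge N$ and $n-\ell\ge N$. Then $Q$ belongs to family {\rm(i)}.
\end{lemma}

{\it Proof.} Rescale so that $t=1$, and adjust $F$ so that $V(n,\ell)=1$ for $N\le\ell\le n-N$. By (\ref{star}) with $m=N+1$, the value of $c+d$ is the same for all $\mu\vdash b$ with at least $N$ parts. Prefixing $N$ ones to an arbitrary $\mu$ and using (\ref{cd}), we find that $c(\mu)+d(\mu)$ depends only on the weight of $\mu$. Rescale with $\tau=1$ so that $c+d=1$ and $R(1)=1$. Then $R$ satisfies (\ref{add}), so $Q^*(\mu)={b\choose\mu}R(\mu)$ is a strictly positive composition structure. It is regenerative by (\ref{nf}).

\par Let $\cal E$ be the set of compositions with at least $N$ parts larger than $1$. Under $Q_n$, the remainder after the first part lies in $\cal E$ with probability tending to one, and its weight tends to infinity in probability. Given that this remainder lies in $\cal E$ and has weight $b$, its law is $Q^*_b(\,\cdot\mid{\cal E})$.

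\par The probability $Q_b^*({\cal E})$ is nondecreasing in $b$ and positive for $b\ge2N$. The paintbox of a subordinator has either almost surely finitely many or almost surely infinitely many intervals. In the first case the number of parts larger than $1$ would be tight under the laws $Q^*_b(\,\cdot\mid{\cal E})$, hence under $Q_n$, contrary to hypothesis. So the second case holds and $Q^*_b({\cal E})\to1$. Now apply Lemma \ref{delay}, with $m_n$ the first part under $Q_n$. $\Box$

\vskip0.3cm

\par Call $R$ {\it balanced} if each of $c$ and $d$ is constant on every class. Suppose it is not, and let $\cal B$ be an offending class, of weight $b_0$ and length $r_0$. At most one number $t$ makes $d+tc$ constant on $\cal B$. If $\ell\ge r_0+2$ and $n-\ell\ge b_0-r_0$, there is a composition $\nu$ such that $(1,\nu\mu)$ has weight $n$ and length $\ell$ for all $\mu\in\cal B$. By (\ref{star}) and (\ref{cd}), the number $t=V(n+1,\ell+1)/V(n+1,\ell)$ makes $d+tc$ constant on $\cal B$. All these ratios are therefore equal, and Lemma \ref{bulk} applies.

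\par It remains to treat balanced $R$.

\begin{lemma}\label{bal}
If $R$ is balanced, then after rescaling either
\begin{equation}\label{E}
R(\lambda)=\prod_j\frac{\lambda_j!}{\Lambda_j}
\end{equation}
or, for some $A\geq0$ and $B>-A$,
\begin{equation}\label{S}
R(\lambda)=\prod_j w(\lambda_j),\qquad w(1)=1,\quad w(m+1)=(Am+B)w(m).
\end{equation}
\end{lemma}

{\it Proof.} Rescale so that $c=1$ on all one-part compositions, and write $k_b=k(b,1)$. By (\ref{cd}) for two-part compositions, $\chi_b=k(b+1,m)/k(b,m)$ does not depend on $m<b$. By (\ref{cd}) again, the value of $c$ on compositions of length $r$ does not depend on the weight. Call it $c_r$, so that $c_1=1$. We obtain
$$k_{b+1}=\chi_bk_b,\qquad c_r=k_{b+1}+\chi_bc_{r-1}\qquad(2\le r\le b),$$
and in particular $c_2=k_{b+1}(1+1/k_b)$ for $b\ge2$. The condition on one-part compositions reads
\begin{equation}\label{one}
k_{b+1}+k(b+1,b)\,k(1,1)/k(b,b)=1,
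\end{equation}
which for $b=1$ gives $k_2=1/2$.

\par If $c_2=1$, then $k_b=1/b$ and $\chi_b=b/(b+1)$ for $b\ge2$. So $k(b,m)=w(m)/b$ for $m<b$ and some $w$, and (\ref{one}) gives $k(b,b)=k(1,1)w(b)/b$.

\par If $c_2\ne1$, then $c_3-c_2=\chi_b(c_2-1)$ shows that $\chi_b$ is constant for $b\ge3$. Hence $k_{b+1}=c_2-\chi_b$ is constant for $b\ge3$. As the relation $c_2=k_{b+1}(1+1/k_b)$ determines $k_b$ from $k_{b+1}$, we get $k_b=1/2$ and $\chi_b=1$ for all $b\ge2$. So $k(b,m)=w(m)$ for $m<b$, and (\ref{one}) gives $k(b,b)=2k(1,1)w(b)$.

\par After rescaling, $R$ is thus $\prod w(\lambda_j)/\Lambda_j$ or $\prod w(\lambda_j)$, with $w(1)=1$. We finish as in \cite[Lemma 2]{Gibbs}. Put $s_m=w(m+1)/w(m)$ and use that $d(i,j)$ depends only on $i+j$. In the second case $d(i,j)=s_i+s_j$, so $s$ is an arithmetic progression, which gives (\ref{S}). In the first case $s_i+js_j/(j+1)$ depends only on $i+j$. So $s_j$ and $js_j/(j+1)$ are progressions with the same step, and their difference $s_j/(j+1)$ is constant. Rescaling gives (\ref{E}). $\Box$

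\vskip0.5cm

\par {\bf 5 The first part.} Let $R$ be (\ref{E}) or (\ref{S}); both are balanced, by (\ref{cd}). Multiplying $V$ by a function of $n$, we rewrite (\ref{nf}) as
$$\varphi(\lambda)=V(n,\ell)\,u_n(\lambda_1)\,R(\lambda),\qquad u_n(1)=1,\quad \ell\ge3 .$$
We shall see that either $u$ is trivial or $V$ satisfies the hypothesis of Lemma \ref{bulk}.

\par Let $\cal K$ be the field of fractions of $\cal H$, with the variable denoted by $n$. It contains the rational functions. The shift $x'(n)=x(n+1)$ is an automorphism of $\cal K$. If $x'=x$, then $x$ takes one value at all large integers and so is a constant.

\par For $m\geq1$ and $\ell\ge3$ put
$$u(m)=u_n(m),\qquad t_\ell=\frac{V(n,\ell+1)}{V(n,\ell)},\qquad v_\ell=\frac{V(n,\ell)}{V(n+1,\ell)},$$
except that in case (\ref{E}) we multiply $v_\ell$ by $(n+1)/n$. These functions of $n$ belong to $\cal K$. Indeed, they are ratios of values of $\varphi/R$ at compositions in which only the last part varies, and the corresponding ratios of values of $R$ are rational in $n$. By definition
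\begin{equation}\label{tv}
t_\ell\,v_\ell=t'_\ell\,v_{\ell+1}.
\end{equation}

\par In case (\ref{S}) put $\gamma_\ell=B(\ell-1)+\ell t'_\ell$ and $\zeta=1$. In case (\ref{E}) put $A=B=1$, $\gamma_\ell=t'_\ell$ and $\zeta=1/n$. In both cases the addition rule for a composition with first part $m\le n-\ell+1$ is
\begin{equation}\label{u}
v_\ell\,u(m)=(Am+B)\,u'(m+1)+\big(A(n-m)+\gamma_\ell\big)u'(m)+\zeta t'_\ell .
\end{equation}
For $\delta(m)=u(m+1)-u(m)$ and $m\le n-\ell$ it follows that
\begin{equation}\label{dl}
v_\ell\,\delta(m)=(Am+A+B)\,\delta'(m+1)+\big(A(n-m)+\gamma_\ell\big)\delta'(m).
\end{equation}
For fixed $m$ and $\ell$ these are identities in $\cal K$.

\begin{lemma}\label{zero}
If $\delta(1)=0$ in $\cal K$, then $Q$ belongs to family {\rm(ii)} or {\rm(iii)}.
\end{lemma}

{\it Proof.} Choose $n_0\geq4$ such that $\delta(1)$ vanishes at all integers $n\ge n_0$. By (\ref{dl}) with $\ell=3$ and induction, $\delta(m)$ vanishes for $n\ge n_0+m-1$. Hence $\varphi(\lambda)=V(n,\ell)R(\lambda)$ whenever $\ell\ge n_0$.

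\par For arbitrary $\lambda$ write $\varphi(\lambda)=\varphi(D^i\lambda)$. The terms with fewer than $n_0$ parts contribute at most the $Q_{n+i}$-probability of having fewer than $n_0$ parts, which tends to $0$ as $i\to\infty$. Since $R$ is balanced, the other terms add up to $R(\lambda)$ times a number depending only on $n,\ell,i$. So $\varphi(\lambda)=W(n,\ell)R(\lambda)$ for all $\lambda$ and some $W$.

\par In case (\ref{E}) we have $c=1$ and $d(\lambda)=n$, so $W$ solves (\ref{W}) with $\alpha=0$. This gives (ii), the values $\theta=0,\infty$ being excluded by the hypothesis on the paintbox. In case (\ref{S}) the function $\varphi$ is symmetric, so $Q$ is a Gibbs partition in uniformly random order. The hypothesis excludes $\alpha<0$, and we get (iii). $\Box$

\begin{lemma}\label{nonzero}
If $\delta(1)\ne0$ in $\cal K$, then $Q$ belongs to family {\rm(i)}.
\end{lemma}

{\it Proof.} Put $H=(A+B)\delta(1)$ and $\sigma=(2A+B)\delta(2)/\delta(1)-A-B$. For $m=1$, equations (\ref{u}) and (\ref{dl}) read
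\begin{eqnarray}
v_\ell&=&An+B+H'+\gamma_\ell+\zeta t'_\ell,\label{I}\\
(H/H')\,v_\ell&=&An+B+\sigma'+\gamma_\ell,\label{II}
\end{eqnarray}
whence
\begin{equation}\label{III}
(1-H/H')\,v_\ell=H'-\sigma'+\zeta t'_\ell .
\end{equation}

\par We claim that $t_\ell$ is the same element of $\cal K$ for all large $\ell$. Suppose not. By (\ref{III}), $H\neq H'$, and $v_\ell\ne v_j$ for some $\ell,j$. Subtracting the equations (\ref{dl}) for $\ell$ and $j$ gives $(v_\ell-v_j)\delta(m)=(\gamma_\ell-\gamma_j)\delta'(m)$. Taking $m=1,2$ we get $\sigma=\sigma'$, so $\sigma$ is a constant.

\par In case (\ref{E}), equations (\ref{I}) and (\ref{II}) give
$$(H/H')\big(n+1+H'+(1+1/n)t'_\ell\big)=n+1+\sigma+t'_\ell$$
for at least two values of $t'_\ell$. Hence $H/H'=n/(n+1)$, and then $H=1+\sigma$. This contradicts $H\ne H'$.

\par In case (\ref{S}) define $\rho,z,\beta\in\cal K$ by
$$\rho=H-\sigma-B,\qquad z'=\frac{H}{H'-H},\qquad \beta'=z'\rho'-An-\sigma.$$
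Note that $\rho$ is not a constant. The right sides of (\ref{II}) and (\ref{III}) are $An+\sigma+\ell(t'_\ell+B)$ and $\rho'+(t'_\ell+B)$, and the first is $z'$ times the second. Thus $(\ell-z')(t'_\ell+B)=\beta'$. Here $\beta\ne0$, for otherwise $t_\ell=-B$ for all but at most one $\ell$. With $x=\ell-z'$ we therefore have
$$t'_\ell=-B+\beta'/x,\qquad (1-H/H')\,v_\ell=\rho'+\beta'/x,$$
and (\ref{tv}) becomes
$$-B+\frac{\beta}{\ell-z}=\frac{(\beta'-Bx)(\rho'x+\rho'+\beta')}{(x+1)(\rho'x+\beta')}\,.$$
This holds for infinitely many $\ell$, so it is an identity of rational functions of $\ell$ over $\cal K$.

\par The left side has a single simple pole, so the numerator on the right vanishes at a root of the denominator. At $x=-\beta'/\rho'$ the numerator equals $\beta'(\rho'+B)\ne0$. At $x=-1$ it equals $\beta'(\beta'+B)$. Hence $\beta'=-B$, and comparison of the remaining poles gives $z=z'+B/\rho'$. Writing $y=An+\sigma-B$, we have
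$$z'\rho'=y,\qquad z\rho=y-A,\qquad z\rho'=y+B,$$
the second equation being the first shifted back. Consequently
$$\frac{\rho'}{\rho}=\frac{y+B}{y-A},\qquad H=z'(\rho'-\rho)=\frac{(A+B)\,y}{y+B}\,.$$
If $A=0$, then $H$ is a constant, which is excluded. If $A>0$, the second formula shows that $\rho$ is a rational function of $n$, bounded at infinity. But the first gives $\rho'/\rho=1+(A+B)/(An)+O(n^{-2})$ with $A+B>0$, so $\rho$ is unbounded. This contradiction proves the claim.

\par So $t_\ell=t\in\cal K$ for all $\ell\ge J$, say. For these $\ell$ the nonzero elements $v_\ell$ form a geometric progression with ratio $t/t'$ by (\ref{tv}), and an arithmetic progression by (\ref{I}). Therefore $t=t'$, and $t$ is a constant.

\par Fix $\ell\geq J$ and compositions $\mu,\bar\mu$ of $\ell$, with lengths $\ell-1$ and $\ell$. We have shown that
$$\varphi(m,\bar\mu)R(\mu)=t\,\varphi(m,\mu)R(\bar\mu)$$
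for large $m$. By the uniqueness theorem this holds for all $m\ge2$. Thus $V(n,\ell+1)=tV(n,\ell)$ whenever $\ell\ge J$ and $n\ge\ell+2$, and Lemma \ref{bulk} applies. $\Box$

\vskip0.3cm

\par This completes the proof of Theorem 2.

\vskip0.5cm

\par The families overlap: $e$ lies in (i) and (ii), and $p$ lies in (i) and (iii). The structure $g$ lies in (i) only. Indeed, $g(1,2)/g(2,1)=(\theta+1)/(2\theta+1)$, while the same ratio is $1/2$ in (ii), $2$ in the mirror image of (ii), and $1$ in (iii).

\par Theorem 1 needs no assumption on the paintbox, but the assumption in Theorem 2 cannot simply be dropped. Every structure with at most three parts has the form (\ref{G}). To see this take $V(n,\ell)=1(\ell\le3)$, $f(0,m,0)=Q(m)$ and, for $a,b>0$,
$$f(0,m,b)=Q(m,b),\qquad f(a,m,0)=1,\qquad f(a,m,b)=\frac{Q(a,m,b)}{Q(a,m+b)},$$
with $0/0=0$. A splitting of $(0,1)$ into three fixed unequal intervals then gives a structure of the form (\ref{G}) which is neither Markov, nor symmetric, nor an Ewens mixture. We have not classified the formulas (\ref{G}) whose paintbox has finitely many intervals with positive probability.

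\begin{thebibliography}{99}

\bibitem{DJ} P. Donnelly and P. Joyce, Consistent ordered sampling distributions: characterization and convergence, {\it Adv. Appl. Probab.} 23 (1991), 229--258.

\bibitem{G97} A. Gnedin, The representation of composition structures, {\it Ann. Probab.} 25 (1997), 1437--1450.

\bibitem{TSF} A. Gnedin, Three sampling formulas, {\it Combin. Probab. Comput.} 13 (2004), 185--193; arXiv:math/0210319.

\bibitem{Survey} A. Gnedin, Regeneration in random combinatorial structures, {\it Probab. Surveys} 7 (2010), 105--156.

\bibitem{RCS} A. Gnedin and J. Pitman, Regenerative composition structures, {\it Ann. Probab.} 33 (2005), 445--479.

\bibitem{SSM} A. Gnedin and J. Pitman, Self-similar and Markov composition structures, arXiv:math/0505687. (The order of parts there is the reverse of ours.)

\bibitem{Gibbs} A. Gnedin and J. Pitman, Exchangeable Gibbs partitions and Stirling triangles, {\it J. Math. Sci.} 138 (2006), 5674--5685.

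\bibitem{MPW} P. McCullagh, J. Pitman and M. Winkel, Gibbs fragmentation trees, {\it Bernoulli} 14 (2008), 988--1002.

\bibitem{P} J. Pitman, Partition structures derived from Brownian motion and stable subordinators, {\it Bernoulli} 3 (1997), 79--96.

\bibitem{Rudin} W. Rudin, {\it Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
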